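\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{nthm}{Theorem}
\renewcommand{\thenthm}{\Alph{nthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\DeclareMathOperator{\Sing}{Sing}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}

\begin{document}
\title{The Geography of Surface Degenerations With Non-Collapsible Contractible Dual Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
For each $k=1,2,3,4$ we construct a projective, geometrically maximal degeneration of simply connected minimal surfaces of general type with $p_g=0$ and $K^2=k$, whose dual complex is contractible but not collapsible. The case $k=1$ is due to Soukhanov. We also prove that the general fiber of any projective surface degeneration with such a dual complex is of general type and is not rigid. It follows that $1\le K^2\le4$ is the exact range for geometrically maximal degenerations of surfaces with $H^2(T)=0$.
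\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main question}
Let $\tilde X$ be a one-parameter family of projective surfaces with smooth total space, normal crossing central fiber $X$ and general fiber $X^\varepsilon$. If the dual complex $\Delta_X$ is contractible, must it be collapsible? De Fernex, Koll\'ar and Xu \cite{dFKX} proved contractibility for degenerations of rationally connected varieties, and remarked that they knew no non-collapsible example. Soukhanov \cite{So} found a geometrically maximal degeneration (all strata of $X$ are rational) whose dual complex is the dunce hat. Its general fiber is simply connected, of general type, and has $p_g=0$ and $K^2=1$. We ask which other surfaces degenerate in this way.

\begin{nthm}\label{A}
For every $k\in\{1,2,3,4\}$ there is a projective, geometrically maximal degeneration with the following properties.
\begin{enumerate}
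\item Its dual complex collapses onto the dunce hat. In particular it is contractible and not collapsible.
\item Its general fiber is a simply connected minimal surface of general type with $p_g=q=0$, $K^2=k$ and $H^2(T)=0$.
\end{enumerate}
\end{nthm}

\begin{nthm}\label{B}
Suppose that a projective degeneration of surfaces has a contractible, non-collapsible dual complex. Then its general fiber is of general type, and the minimal model $S$ of that fiber has $H^1(T_S)\neq0$. If the degeneration is geometrically maximal and $H^2(T_S)=0$, then $1\le K_S^2\le4$.
\end{nthm}

Together these theorems determine the geography when the obstruction space vanishes. The range $5\le K^2\le 8$ with $H^2(T)\ne0$ remains open.

\subsection{Relation to earlier work}
Simply connected minimal surfaces of general type with $p_g=0$ were found by Barlow \cite{Ba} for $K^2=1$, by Lee and Park \cite{LP} for $K^2=2$, by Park, Park and Shin \cite{PPS3,PPS4} for $K^2=3,4$, and recently by Szab\'o \cite{Sz} for $K^2=5,6$. So what is new in Theorem \ref{A} is the degeneration, not the numerical type of its fibers. To our knowledge the example of \cite{So} was the only one known.

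From \cite{So} we take the gluing of two nodal anticanonical curves on a del Pezzo surface of degree one, and the plan of computing $T^1_X$ on a space of such gluings. The same gluing appears earlier in Rollenske's paper \cite{Ro}; see Note \ref{note:Ro}. The smoothing theory is that of Friedman \cite{Fr} and Kawamata--Namikawa \cite{KN}. The new ingredient is a conic bundle on the del Pezzo surface. Components of its singular fibers are glued to planes, and each plane raises $K^2$ by one.

Conjecture 1.2 of \cite{So} predicts a degeneration as in Theorem \ref{A}(1) for every simply connected surface with $p_g=q=0$. Theorem \ref{A} gives deformation classes with $K^2=2,3,4$ that admit one. Theorem \ref{B} shows that, for projective degenerations, the prediction fails for all Dolgachev surfaces and all infinitesimally rigid surfaces of general type.

\subsection{Organization of the paper}
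\textbf{Notation} and \textbf{Smoothing} fix the conventions and give a smoothing criterion. \textbf{Examples} constructs the central fibers. \textbf{Obstruction mapping} turns $d$-semistability into two explicit equations and solves them. \textbf{Properties of the smoothing} finishes the proof of Theorem \ref{A}. \textbf{Restrictions on the general fiber} proves Theorem \ref{B} and is independent of the construction. \textbf{Questions} lists what is left open.

\section{Notation}

We work over $\CC$. A \textbf{degeneration} is a proper family of connected surfaces $\tilde X$ over a disk, with smooth total space and reduced normal crossing central fiber $X$. Components of $X$ may meet themselves. As in \cite[\S2]{So}, we assume that the two branches along a double curve are not exchanged by monodromy. The \textbf{dual complex} $\Delta_X$ has a vertex for each component, an edge for each double curve and a triangle for each triple point. The degeneration is \textbf{geometrically maximal} if all components and double curves are rational. In that case $H^i(X,\OO_X)=H^i(\Delta_X,\CC)$ by \cite[\S2.5]{So}, so contractibility of $\Delta_X$ gives $p_g(X^\varepsilon)=q(X^\varepsilon)=0$.

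A projective degeneration defines an arc in a Hilbert scheme. Inside its Zariski closure, the arc can be replaced by an algebraic curve with the same first jet, preserving any given Zariski open property of the general fiber. We therefore pass freely between disks and algebraic curves as bases.

The \textbf{dunce hat} is the triangle $[012]$ with the oriented sides $[01]$, $[12]$, $[02]$ identified. It is contractible. A contractible $2$-complex is non-collapsible exactly when it contains a non-empty union of triangles in which every edge occurs at least twice as a side. Indeed, such a union survives every collapse, and a contractible complex without one collapses to a tree. This criterion is invariant under subdivision.

\section{Smoothing}

Let $X$ be a compact normal crossing surface, $\nu:\hat X\to X$ its normalization and $\Gamma=\nu^{-1}(\Sing X)$. For a double curve $C$, write $\hat C$ for its normalization and $\tau_C\subset\hat C$ for the preimage of the triple points.

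The sheaf $T^1_X$ is a line bundle on $\Sing X$, and $X$ is \textbf{$d$-semistable} if it is trivial. Its dual is generated by a local equation of $X$. At a triple point the generator $xyz$ restricts to $z\,dx\otimes dy$ on the $z$-axis. This gives the following description \cite{Fr}, \cite[\S5.3]{So}.

\begin{lemma}\label{lem:T1}
A trivialization of $T^1_X$ amounts to a choice, on each $\hat C$, of a section of the product of the two conormal bundles with divisor exactly $\tau_C$, such that at each triple point the three leading coefficients agree.
\end{lemma}

Let $T_X$ be the sheaf of derivations. A trivialization $\xi$ gives an exact sequence
\begin{equation}\label{eq:log}
0\to T_X(\log)\to T_X\xrightarrow{v\mapsto L_v\xi}T^1_X\to0 .
\end{equation}

\begin{theorem}[{\cite[Corollary 2.4]{KN}; see also \cite[\S3]{So}}]\label{thm:KN}
If $X$ is $d$-semistable and $H^2(T_X(\log))=0$, then $X$ is the central fiber of a degeneration.
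\end{theorem}

\begin{lemma}\label{lem:crit}
Let $X$ be $d$-semistable. Then $H^2(T_X(\log))=0$ provided that:
\begin{enumerate}
\item $H^2(T_{\hat X}(-\log\Gamma))=0$;
\item the map $H^1(T_{\hat X}(-\log\Gamma))\to\bigoplus_C H^1(T_{\hat C}(-\tau_C))$, the difference of the restrictions from the two branches, is onto;
\item the locally trivial first-order deformations along which $T^1$ stays trivial have codimension at least $h^1(\OO_{\Sing X})$ in $H^1(T_X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $T_X$ is generated by $x\partial_x,y\partial_y,z\partial_z$ near $xyz=0$, and by $x\partial_x,y\partial_y,\partial_z$ near $xy=0$. Hence the sequence
\[
0\to T_X\to\nu_*T_{\hat X}(-\log\Gamma)\to\bigoplus_C T_{\hat C}(-\tau_C)\to0
\]
is exact, and (1) and (2) give $H^2(T_X)=0$. The kernel of $H^1(T_X)\to H^1(T^1_X)$ consists of classes coming from $H^1(T_X(\log))$. These are logarithmic deformations, so they keep $T^1$ trivial. By (3) the map is onto, and \eqref{eq:log} gives the claim.
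\end{proof}

\section{Examples}

\subsection{A conic bundle}
Fix $a,c,a',c'$ with
\begin{equation}\label{eq:nondeg}
ac\,a'c'(a-c)(a'-c')\ne0,
\end{equation}
and put $b=1-a-c$ and $b'=1-a'-c'$. Define
\begin{align*}
F(x)&=ax+b+c/x, & f(x)&=ax-c/x,\\
G(y)&=a'y+b'+c'/y, & g(y)&=a'y-c'/y,\\
A(\lambda)&=(\lambda-b')^2-4a'c', & C(\lambda)&=\lambda^2\big((1-b\lambda)^2-4ac\lambda^2\big).
\end{align*}
Let $B(\lambda)=B_0+B_1\lambda+\dots+B_4\lambda^4$ satisfy
\begin{equation}\label{eq:O}
B(1)=(a-c)(a'-c'),
\end{equation}
and assume that $\fd=B^2-AC$ has eight distinct roots in $\CC$. Regard $A,B,C$ as binary quartics, and let $R$ be the double cover
\[
z^2=A(\lambda)u^2+2B(\lambda)uv+C(\lambda)v^2
\]
of $\PP^1_\lambda\times\PP^1_{u:v}$. It is a smooth rational surface. The map $\lambda$ is a conic bundle with eight singular fibers.

The curves $P=\{u=0\}$ and $Q=\{v=0\}$ are disjoint anticanonical curves of $R$. They are parametrized by
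\[
P:\ \lambda=1/F(x),\ \ z=\lambda^2f(x)v,\qquad\quad Q:\ \lambda=G(y),\ \ z=g(y)u .
\]
Each has one node, with preimages $x=0,\infty$ and $y=0,\infty$ respectively. Call a pair $(x,y)$ \textbf{incident} if
\begin{equation}\label{eq:inc}
F(x)G(y)=1,\qquad B(G(y))=G(y)^2f(x)g(y).
\end{equation}
The fiber over $\lambda=G(y)$ then contains the \textbf{line}
\[
L(x,y)=\{z=g(y)u+\lambda^2f(x)v\}.
\]
This is a $(-1)$-curve meeting $P$ at $x$ and $Q$ at $y$, both transversally.

By \eqref{eq:O} the pair $(1,1)$ is incident. Contract $O=L(1,1)$ to a point $n$ of a surface $S$. Then $P,Q\in|-K_S|$ meet only at $n$, transversally. Thus $-K_S$ is nef and $K_S^2=1$. We keep the names of curves under birational maps.

\begin{definition}
Let $r\in\{1,2,3\}$. A \textbf{construct of rank $r$} consists of the data above together with lines
\[
L_i=L(x_i,\hat y_i),\qquad L_i'=L(\hat x_i,y_i)\qquad(1\le i\le r),
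\]
subject to the following conditions.
\begin{itemize}
\item If $r\ge2$, then $L_1$ and $L_2$ form one fiber and meet on $Q$. That is, $\hat y_1=\hat y_2$, $g(\hat y_1)=0$ and $x_1x_2=c/a$.
\item If $r=3$, then $L'_1$ and $L'_3$ form one fiber and meet on $P$. That is, $\hat x_1=\hat x_3$, $f(\hat x_1)=0$ and $y_1y_3=c'/a'$.
\item Apart from these pairs, the chosen lines and $O$ lie in distinct fibers.
\end{itemize}
Put $\fp=\{\hat x_i\}\subset P$ and $\fq=\{\hat y_i\}\subset Q$, as sets. A construct of rank $0$ has no chosen lines, $\fq=\emptyset$, and $\fp=\{\hat x\}$ for some $\hat x\ne0,1,\infty$. In all cases $|\fp|+|\fq|=r+1$.
\end{definition}

Let $\sigma:Y\to S$ be the blow-up of $\fp\cup\fq$. On $Y$ the chosen lines become $2r$ disjoint $(-2)$-curves. The curve $L_i$ meets $P$ at $x_i$ and misses $Q$. The curve $L'_i$ meets $Q$ at $y_i$ and misses $P$.

\subsection{Gluing}
Suppose that
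\begin{equation}\label{eq:M}
x_i+y_i=1\qquad(1\le i\le r).
\end{equation}
Glue $P$ to $Q$ by $y=1-x$, and call the resulting double curve $D$. For each $i$ take a plane $\Pi_i$ with two lines. Glue these lines to $L_i$ and $L_i'$, matching their common point with $x_i$ and $y_i$. Call the result $X$.

\begin{proposition}\label{prop:dual}
The surface $X$ has normal crossings and rational strata. Its dual complex collapses onto the dunce hat.
\end{proposition}

\begin{proof}
Let $\Sigma_P,\Sigma_Q,\Sigma_n$ be the germs of $Y$ at the two nodes and at $n$. The branches of $D$ at $x=\infty,0,1$ glue, respectively, $\Sigma_P$ to $\Sigma_Q$, $\Sigma_P$ to $\Sigma_n$, and $\Sigma_n$ to $\Sigma_Q$. In each case the sheet containing the branch of $P$ is listed first. So the three germs form one triple point, the \textbf{main triple point}. Its triangle is the dunce hat, with $[012]=[\Sigma_P\Sigma_n\Sigma_Q]$.

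The plane $\Pi_i$ and the germs of $Y$ at $x_i$ and $y_i$ form another triple point. Its triangle has sides $D,L_i,L_i'$. The last two lie on no other triangle, so this triangle and the vertex $\Pi_i$ can be collapsed.
\end{proof}

\section{Obstruction mapping}

\subsection{Explicit description of $T^1_X$}

\begin{proposition}\label{prop:hol}
The surface $X$ is $d$-semistable if and only if
\begin{equation}\label{eq:H}
\begin{aligned}
a'c'B_4\prod_i x_i&=-2\prod_{\hat x\in\fp}\hat x\prod_{\hat y\in\fq}(1-\hat y),\\
ac\,B_0\prod_i y_i&=-2\prod_{\hat x\in\fp}(1-\hat x)\prod_{\hat y\in\fq}\hat y .
\end{aligned}
\end{equation}
The same holds for families of constructs over $\CC[\epsilon]/(\epsilon^2)$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:T1}. Each of the double curves $L_i,L_i'$ has normal degrees $-2$ and $1$ and carries one triple point. The required section therefore exists on it, and can be scaled to match any section on $\hat D$. Only the main triple point imposes conditions.

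Put $t=u/v$. As a section of the conormal bundle of $P$ in $Y$, the form $dt$ has divisor $[\infty]+[0]-[1]+\fp$. Likewise $d(1/t)$ has divisor $[\infty]+[0]-[1]+\fq$ in the coordinate $y$ of $Q$. Let $m$ run over the $r+1$ numbers $\hat x$ and $1-\hat y$, where $\hat x\in\fp$ and $\hat y\in\fq$. Up to a constant, the section on $\hat D$ must be
\[
\eta=h(x)\,dt\otimes d(1/t),\qquad h(x)=\frac{x(x-1)\prod_i(x-x_i)}{\prod_m(x-m)} .
\]
Use the coordinates $e_\infty=1/x$, $e_0=x$, $e_1=x-1$ on the three branches of $D$, extended to the sheets. To leading order,
\[
t=\kappa_P\,e_\infty e_0\ \text{ on }\Sigma_P,\qquad 1/t=\kappa_Q\,e_\infty e_1\ \text{ on }\Sigma_Q,\qquad t=\kappa_n\,e_0/e_1\ \text{ on }\Sigma_n
\]
for some constants $\kappa_P,\kappa_Q,\kappa_n$. The leading coefficients of $\eta$ at $\infty,0,1$ are
\begin{equation}\label{eq:three}
\kappa_P\kappa_Q,\qquad h'(0)\,\kappa_P/\kappa_n,\qquad h'(1)\,\kappa_n\kappa_Q .
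\end{equation}

At the node of $P$ set $v=1$. To leading order,
\[
2B_0t=z^2-\lambda^2,\qquad \lambda=e_\infty/a+e_0/c,\qquad z=e_\infty/a-e_0/c .
\]
So $\kappa_P=-2/(acB_0)$. Symmetrically $\kappa_Q=-2/(a'c'B_4)$; the two signs from $y=1-x$ cancel.

On $\Sigma_n$ the function $\lambda-1$ has linear part $-(a-c)e_1-(a'-c')e_0$. It cuts out the image of the line complementary to $O$. On $R$ this line meets $O$ where $z=0$, that is, at $t=-(a-c)/(a'-c')$. Hence $\kappa_n=1$.

Finally, $h'(0)=\prod x_i/\prod m$ and $h'(1)=\prod y_i/\prod(1-m)$. So the three numbers \eqref{eq:three} agree exactly when \eqref{eq:H} holds. The calculation is unchanged over $\CC[\epsilon]/(\epsilon^2)$.
\end{proof}

Call a construct \textbf{regular} if it satisfies \eqref{eq:M} and \eqref{eq:H}, and the differentials of these $r+2$ equations and of the equations defining a construct are linearly independent at it. For a paired fiber we count \eqref{eq:inc} only once, since it then holds for the second line automatically.

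\begin{proposition}\label{prop:unob}
For a regular construct, $H^2(T_X(\log))=0$.
\end{proposition}

\begin{proof}
We check the three conditions of Lemma \ref{lem:crit}.

(1) On $\Pi_i$ the logarithmic tangent sheaf is $\OO(1)\oplus\OO$. On $Y$, by Serre duality, we need $H^0(\Omega^1_Y(\log\Gamma)\otimes K_Y)=0$. A general conic meets $\Gamma$ in four points, and on it this bundle is an extension of $\OO$ by $\OO(-2)$. The extension class is the Kodaira--Spencer class of the four-pointed conic. It is non-zero, because the cross-ratio is governed by $B^2/AC$, which has a pole at $\lambda=0$ and so is not constant. Thus the bundle has no sections on a general conic, hence none on $Y$.

(2) Only $\hat D$ contributes to the target, which has dimension $r$. Near a regular construct the space of constructs is smooth. On its tangent space the map in question is $(d(x_i+y_i))_{i}$, which is onto.

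(3) The curve $\Sing X$ has arithmetic genus $2$. The locus \eqref{eq:M} is smooth and carries a locally trivial family of surfaces $X$. By Proposition \ref{prop:hol} and regularity, the tangent vectors along which $T^1$ stays trivial have codimension $2$.
\end{proof}

\subsection{Calculation in the examples}

\begin{proposition}\label{prop:exist}
Regular constructs exist for $r=0,1,2,3$.
\end{proposition}

\begin{proof}
By Hensel's lemma, a solution over $\mathbb F_p$ with independent differentials lifts to $\ZZ_p\subset\CC$. Inequalities that hold modulo $p$ hold for the lift.

\medskip\noindent\textbf{Ranks $0,1,2$.} Take $p=11$ and $(a,c,a',c')=(3,10,2,8)$, together with the following data.
\[
\begin{array}{c|c|c|l}
r&(x_i,\hat y_i)&(\hat x_i,y_i)&\qquad\qquad B\\\hline
0&&\hat x=2&8\lambda^4+9\lambda+3\\
1&(10,3)&(2,2)&5\lambda^4+9\lambda^3+6\lambda^2+\lambda+10\\
2&(9,2),\ (2,2)&(10,3),\ (6,10)&5\lambda^4+3\lambda^2+10\lambda+2
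\end{array}
\]
Substitution verifies all the equations. Besides $\lambda=1$, the chosen fibers are $\lambda=7,10$ for $r=1$ and $\lambda=10,7,3$ for $r=2$. The three discriminants are
\begin{gather*}
9\lambda^8+9\lambda^6+7\lambda^5+10\lambda^4+3\lambda^3+9\lambda^2+10\lambda+9,\\
(\lambda-1)(\lambda-7)(\lambda-10)(3\lambda^5+\lambda^4+6\lambda^3+3\lambda^2+4\lambda+8),\\
3(\lambda-1)(\lambda-3)(\lambda-7)(\lambda-10)(\lambda^4+10\lambda^3+5\lambda^2+5).
\end{gather*}
Euclid's algorithm shows that each is squarefree.

For $r\le1$ the Jacobian is block triangular. When $r=1$, the equations $x_1+y_1=1$ and $FG=1$ determine $y_1,\hat x_1,\hat y_1$ to first order, since $f(\hat x_1)g(\hat y_1)\neq0$. The remaining equations prescribe $B_0$, $B_4$ and at most three values of $B$ at distinct non-zero points, and these conditions are independent.

For $r=2$ keep $x_1,x_2,\hat y_1$ fixed, and substitute $c=ax_1x_2$, $c'=a'\hat y_1^2$, $y_i=1-x_i$. This leaves nine equations in $a,a',\hat x_1,\hat x_2,B_0,\dots,B_4$. Linearizing the three equations $FG=1$ gives
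\[
(da/a,\ d\hat x_1,\ d\hat x_2)=(10,2,10)\,s,\qquad s=da'/a'.
\]
The other six say that the quartic $dB$ has leading coefficient $3s$ and takes the values $6s,0,s,8s,6s$ at $\lambda=0,1,10,7,3$. By Lagrange interpolation these values force the leading coefficient $6s$. So $s=0$ and $dB=0$, and the Jacobian is invertible.

\medskip\noindent\textbf{Rank $3$.} Write $\rho=\hat x_1$, $w=\hat x_2$, $\rho'=\hat y_1$, $w'=\hat y_3$ and $\xi=x_1$. Substitute
\[
c=a\rho^2,\quad c'=a'\rho'^2,\quad y_1=1-\xi,\quad x_2=1-y_2=\rho^2/\xi,\quad y_3=1-x_3=\rho'^2/y_1 .
\]
Twelve unknowns remain. They carry the involution
\[
\iota:\ (a,\rho,w,\xi,B_k)\longleftrightarrow(a',\rho',w',1-\xi,B_{4-k}).
\]
Put $\beta(\mu)=\mu^2B(1/\mu)$. The eleven remaining equations are the vanishing of
\begin{align*}
E_1&=F(\rho)G(y_1)-1,& E_2&=F(w)G(y_2)-1,\\
E_3&=\beta(F(\rho)),& E_4&=\beta(F(w))-f(w)g(y_2),\\
E_5&=\frac{acB_0\,y_1y_2y_3}{-2\rho'w'(1-\rho)(1-w)}-1,& E_6&=B(1)-(a-c)(a'-c'),
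\end{align*}
and of $\iota^*E_1,\dots,\iota^*E_5$. We also need the $\iota$-anti-invariant function
\[
\delta=B'(1)-2B(1)-\frac{(a-c)(a'+c')}{a'-c'}+\frac{(a'-c')(a+c)}{a-c}.
\]
Where $E_6=0$ we have $\fd'(1)=2B(1)\delta$.

Take $p=23$ and the $\iota$-fixed point
\[
a=21,\quad\rho=15,\quad w=21,\quad\xi=12,\quad B=9\lambda^4+5\lambda^3+\lambda^2+5\lambda+9 .
\]
Here $c=10$, $(x_1,x_2,x_3)=(12,13,11)$ and $(y_1,y_2,y_3)=(12,11,13)$. We have
\begin{gather*}
F(\rho)=2,\quad G(y_1)=12,\quad F(w)=15,\quad G(y_2)=20,\\
f(w)=9,\quad g(y_2)=21,\quad\beta(2)=0,\quad\beta(15)=5,\quad B(1)=6 .
\end{gather*}
All the $E_j$ and $\delta$ vanish at this point. The chosen fibers are $\lambda=2,15,12,20$, and
\[
\fd=12(\lambda-1)^2(\lambda-2)(\lambda-12)(\lambda-15)(\lambda-20)(\lambda^2+\lambda+1).
\]
The Jacobian of the eleven equations and $\delta$ splits into two blocks, one for each eigenspace of $\iota$. On the invariant and anti-invariant tangent vectors, respectively, they are
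\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|rrrrrr}
&a&\rho&w&B_0&B_1&B_2\\\hline
E_1&6&0&0&0&0&0\\
E_2&5&3&2&0&0&0\\
E_3&10&7&0&10&14&1\\
E_4&7&6&-1&4&12&1\\
E_5&-1&-9&-3&-5&0&0\\
E_6&6&-9&0&2&2&1
\end{array}
\qquad
\begin{array}{c|rrrrrr}
&a&\rho&w&\xi&B_0&B_1\\\hline
E_1&5&10&0&-8&0&0\\
E_2&-9&8&2&-4&0&0\\
E_3&10&7&0&0&-2&-10\\
E_4&2&8&-1&9&9&-5\\
E_5&-1&-3&-4&-6&-5&0\\
\delta&8&-6&0&0&-4&-2
\end{array}
\]
In the first block, the rows other than $E_4$ have kernel spanned by $(0,1,10,6,10,0)$, and $E_4$ takes the value $2$ on this vector. In the second, the rows other than $\delta$ have kernel spanned by $(15,1,10,2,9,7)$, and $\delta$ takes the value $-5$ on it. So both blocks are invertible.

Lift the point to a solution over $\ZZ_{23}$ of the eleven equations with $\delta=23$. Then $\lambda=1$ is a simple root of $\fd$. The roots not congruent to $1$ are already simple modulo $23$. So $\fd$ is squarefree, and the lift is a regular construct.
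\end{proof}

\begin{note}\label{note:Ro}
For $r=0$ the surface $X$ is that of \cite{So}. Eliminating $\hat x$ from \eqref{eq:H} gives the single condition $acB_0+a'c'B_4=-2$. Contracting the exceptional curve gives a surface of the type studied in \cite{Ro}. Theorem A of the arXiv version of \cite{Ro} asserts that no such surface is smoothable. In agreement with \cite{So}, the hypersurface just found is an exception. The argument in \cite{Ro} blows up the triple point and treats the new fiber as reduced, whereas the exceptional plane has multiplicity three.
\end{note}

\section{Properties of the smoothing}

Fix a regular construct of rank $r$. By Proposition \ref{prop:unob} and Theorem \ref{thm:KN}, $X$ is the central fiber of a geometrically maximal degeneration $\tilde X$. By Proposition \ref{prop:dual}, $H^1(\OO_X)=H^2(\OO_X)=0$ and $p_g(X^\varepsilon)=q(X^\varepsilon)=0$. The relative logarithmic tangent bundle of $\tilde X$ restricts to $T_X(\log)$ on $X$, so $H^2(T_{X^\varepsilon})=0$ by semicontinuity.

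\begin{proposition}\label{prop:min}
For $r\ge1$ the degeneration is projective. For $r=0$ it becomes projective after blowing up one curve, and the new dual complex still collapses onto the dunce hat. In all cases $X^\varepsilon$ is minimal of general type with $K^2=r+1$.
\end{proposition}

\begin{proof}
Put $L=\sum(L_i+L_i')$ and $\Pi=\sum\Pi_i$. The class $K_{\tilde X}-\frac12\Pi$ is trivial on each plane, and on $Y$ it is
\[
N=K_Y+P+Q+\tfrac12L=\sigma^*(-K_S)+\tfrac12L .
\]
It has degree $0$ on every component of $L$. Since $-K_S$ is nef, $N$ is nef, and
\[
N^2=N\cdot\sigma^*(-K_S)=1+r .
\]

If $r\ge1$, every exceptional curve of $\sigma$ meets $L$. So the curves of $N$-degree $0$ are the components of $L$, and possibly some $(-2)$-curves disjoint from $\Gamma$. Choose a divisor $Z$ supported on the latter that is negative on each of them. It is Cartier on $X$, and its line bundle extends to $\tilde X$ because $H^2(\OO_X)=0$. For large even $j$, the class $j(K_{\tilde X}-\frac12\Pi)-\Pi-Z$ restricts to the ample class $jN-L-Z$ on $Y$ and to $\OO(2)$ on each plane. So it is relatively ample near $X$.

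If $r=0$, the exceptional curve $E$ of $\sigma$ also has $N$-degree $0$. Its normal bundle in $\tilde X$ is $\OO(-1)^2$, and we blow it up. The central fiber remains reduced with normal crossings. It acquires a quadric $\Phi$, glued along two rulings to $E$ and to a new exceptional curve $E'$ over a point of $Q$. This adds to $\Delta_X$ one triangle with two free sides. The class $jK_{\tilde X}-\Phi-Z$, with $K_{\tilde X}$ pulled back, restricts to the ample classes $jN-E-E'-Z$ and $\OO(1,1)$.

Nefness on the central fiber implies nefness on very general fibers. These are therefore minimal of general type with $K^2=N^2$, and this property is invariant under smooth deformation.
\end{proof}

For the fundamental group we use Nori's theorem \cite[Proposition 3.27]{No}. Let $D_1,D_2$ be curves meeting transversally on a smooth projective surface $W$. Suppose that $D_1$ is nodal, and that the self-intersection of each of its components exceeds twice the number of nodes of that component. Then the kernel of $\pi_1(W\setminus(D_1\cup D_2))\to\pi_1(W\setminus D_2)$ is abelian.

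\begin{lemma}\label{lem:central}
A meridian of $P$ is central in $\pi_1(Y\setminus\Gamma)$. Hence all meridians of $P$ are equal in this group.
\end{lemma}

\begin{proof}
Let $d\le2$ be the number of paired fibers. Blow up $S$ at the $d$ points where paired lines meet. In each of the other $7-d$ singular fibers of $S$ contract one component, taking the chosen line if there is one. Call the result $W$. Let $D_1=P\cup Q$, and let $D_2$ be the union of the paired lines.

The curve $D_1$ is nodal and transversal to $D_2$. Each of $P,Q$ has one node and self-intersection at least $1+5-1=5$. So Nori's theorem applies. Moreover $W\setminus(D_1\cup D_2)$ is a Zariski open subset of $Y\setminus\Gamma$, so it suffices to prove centrality there.

The surface $W\setminus D_2$ contains a $\PP^1$-bundle over $\PP^1$ minus $d$ points as a Zariski open subset. Its fundamental group is therefore trivial if $d\le1$, and is generated by a meridian of $L_1$ if $d=2$. A meridian of $P$ lies in Nori's abelian kernel. Taken near $P\cap L_1$, it also commutes with a meridian of $L_1$. So it is central.
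\end{proof}

\begin{proposition}\label{prop:pi1}
The surface $X^\varepsilon$ is simply connected.
\end{proposition}

\begin{proof}
We use the Clemens map $X^\varepsilon\to X$ \cite{Cl}, as in \cite[\S6]{So}. It is a homeomorphism over the smooth locus. Its fiber over a general point of a double curve is a circle, which is a meridian of that curve in either branch. Its fiber over a triple point is a torus with fundamental group $\{(i,j,l)\in\ZZ^3:i+j+l=0\}$. There the circles of the three axes are $\pm(1,-1,0)$, $\pm(1,0,-1)$ and $\pm(0,1,-1)$. Say that a curve is \emph{dead} if its meridian is trivial in $\pi_1(X^\varepsilon)$.

At the main triple point, the two meridians of $P$ in $\Sigma_P$ are $(1,0,-1)$ and $(0,1,-1)$. They are equal by Lemma \ref{lem:central}. Their difference is the circle of the third axis, which is again a branch of $D$. So $P$ and $Q$ are dead. The torus over $x_i$ then shows that $L_i$ is dead if and only if $L_i'$ is.

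For $r\geq1$, an exceptional curve of $\sigma$ meets $\Gamma$ in one point of $P\cup Q$ and in one or two chosen lines. The product of suitable meridians at these points is trivial. So an unpaired line is dead, and a paired line is dead if its partner is. For $r\le2$ all the $L_i'$ are unpaired, so all lines are dead. For $r=3$ the unpaired lines are $L_3$ and $L_2'$. Hence $L_3'$ and $L_2$ are dead, and so are their partners $L_1'$ and $L_1$.

Since $Y$ and the planes are simply connected, the fundamental group of each component of $X\setminus\Sing X$ is normally generated by meridians. It therefore maps trivially to $\pi_1(X^\varepsilon)$. The part of $X^\varepsilon$ over any smaller open stratum can be pushed into an adjacent component. Thus every covering of $X^\varepsilon$ is trivial over each of these parts, and is pulled back from $\Delta_X$. As $\Delta_X$ is contractible, the covering is trivial.
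\end{proof}

Theorem \ref{A} follows from Propositions \ref{prop:dual}, \ref{prop:exist}, \ref{prop:min} and \ref{prop:pi1}, with $r=k-1$.

\section{Restrictions on the general fiber}

We now prove Theorem \ref{B}. Let $\tilde X$ be a projective degeneration with $\Delta_X$ contractible and not collapsible.

After a base change and a toroidal modification, which subdivides $\Delta_X$, we may assume that $X$ has simple normal crossings \cite{KKMS}. Run a relative minimal model program \cite{KM}. It ends with a terminal threefold $\tilde X'$, with central fiber $X'$, such that $(\tilde X',X')$ is dlt. Either $K=K_{\tilde X'}$ is relatively nef, or $\tilde X'$ is a Mori fiber space over the base. By \cite[Theorem 19 and Corollary 22]{dFKX}, $\Delta_X$ collapses onto $\Delta_{X'}$. So $\Delta_{X'}$ is contractible and not collapsible.

Collapse $\Delta_{X'}$ as far as possible. Discard the edges that lie on no triangle, and split each vertex according to the components of its link. Up to homotopy, each connected component $\Theta$ of the result is a wedge summand of $\Delta_{X'}$. Fix one such component. It is contractible, its links are connected, and each of its edges lies on at least two triangles.

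Let $V$ be a component of $X'$, and let $\Gamma_V$ be the sum of the double curves on it. Adjunction gives
\begin{equation}\label{eq:adj}
K|_V=K_V+\Gamma_V,\qquad K\cdot C\ge\#\{\text{triple points on }C\}-2
\end{equation}
for every double curve $C$. In particular $K\cdot C\ge0$ for the edges of $\Theta$.

\begin{lemma}
The threefold $\tilde X'$ is not a Mori fiber space.
\end{lemma}

\begin{proof}
Suppose it is. A corner of a triangle of $\Theta$ gives a component $V$ with two double curves of non-negative $K$-degree. The fibration contracts neither, so it maps $V$ onto a curve. A general connected fiber $\phi$ in $V$ has $\Gamma_V\cdot\phi\ge2$ and $K_V\cdot\phi\ge-2$. This contradicts $K\cdot\phi<0$.
\end{proof}

\begin{lemma}
The general fiber is of general type.
\end{lemma}

\begin{proof}
Otherwise $K$ is nef and $K^2=0$ on the general fiber. Then $(K|_V)^2=0$ for every $V$. Call a double curve $C$ \emph{horizontal} if $K\cdot C>0$. By \eqref{eq:adj}, every other edge of $\Theta$ lies on exactly two triangles.

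Suppose that $V$ contains a horizontal curve. By abundance for log surfaces \cite{Fu}, $K|_V$ defines a fibration of $V$ over a curve. Its general fiber $\phi$ satisfies $(K_V+\Gamma_V)\cdot\phi=0$ and $\Gamma_V\cdot\phi>0$, so $\Gamma_V\cdot\phi=2$. The horizontal curves on $V$ are thus two sections or one bisection, and the other double curves lie in fibers. A chain of curves in one fiber cannot meet a section twice. So every link in $\Theta$ is of one of three kinds:
\begin{itemize}
\item a circle with no horizontal vertex;
\item two horizontal vertices joined by at least two arcs;
\item a bouquet of circles at one horizontal vertex.
\end{itemize}

It follows that the horizontal edges of $\Theta$ form disjoint circles and segments, and that cutting along them gives a compact surface. Each boundary component of this surface either covers one of the circles or maps to one of the segments. Contract the segments to points, split these points according to their links, and take a connected component $\Theta_1$. It is again contractible. It consists of $s\geq1$ connected surfaces attached to $l$ circles by covering maps of boundary components. Over each circle the total degree is at least $2$.

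Consider the incidence graph of surfaces and circles, with an edge for each boundary component. Since $\pi_1(\Theta_1)=1$, it is a tree, so it has $s+l-1$ edges. Contracting the branches of the tree at one surface maps $\Theta_1$ onto the corresponding closed surface, surjectively on $\pi_1$. So every surface is a sphere with holes. If a circle were a leaf of the tree, attached with degree $e\geq 2$, then $\pi_1(\Theta_1)$ would map onto $\ZZ/e$. So every circle has valence at least $2$, and $s+l-1\ge2l$. Therefore
\[
\chi(\Theta_1)=2s-(s+l-1)\ge2,
\]
which contradicts contractibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $S$ be the minimal model of a general fiber, and suppose that $H^1(T_S)=0$. Then the canonical models of the general fibers are all isomorphic. The relative canonical model $\tilde X^c$ is a family of stable surfaces, and stable limits are unique \cite{KSB}. So its central fiber $X^c$ is the canonical model of $S$, which is irreducible with Du Val singularities. By inversion of adjunction, $(\tilde X^c,X^c)$ is plt. Since $(\tilde X',X')$ is crepant over it, $X'$ is irreducible and $\Delta_{X'}$ is a point. This is a contradiction, so $H^1(T_S)\neq0$.

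If the degeneration is geometrically maximal, then $\chi(\OO_S)=1$. When $H^2(T_S)=0$, Riemann--Roch gives $0<h^1(T_S)=10-2K_S^2$. Hence $1\le K_S^2\le4$.
\end{proof}

\section{Questions}

Can the hypothesis $H^2(T_S)=0$ be removed from Theorem \ref{B}? The case $K^2=9$ is excluded, because ball quotients are rigid. For $5\le K^2\le8$ we have neither an example nor an obstruction. Our construction does not reach this range: the solutions of \eqref{eq:M} and \eqref{eq:H} form a space of dimension $7-2r$, and this count is negative for $r\ge4$.

We do not identify the deformation classes of the smoothings. In particular, this paper does not address the conjecture of \cite{So} that the surfaces with $K^2=1$ deform to Barlow's. Are the surfaces with $K^2=2,3,4$ deformation equivalent to those of \cite{LP,PPS3,PPS4}?

\end{document}
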